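\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,yhmath}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\BB}{\mathbb B}
\newcommand{\NN}{\mathbb N}
\newcommand{\Dd}{\widehat{\mathcal D}_n}
\newcommand{\DL}{\widehat{\mathcal D}_{n,L}}
\newcommand{\Dcap}{\wideparen{\mathscr D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spa}{Spa}
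\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rem}{rem}

\title[De Rham cohomology in residue characteristic zero]{De Rham cohomology of holonomic $\mathscr D$-modules in residue characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, quasi-compact, quasi-separated rigid analytic variety over an arbitrary nonarchimedean field of residue characteristic zero. We prove that holonomic $\sD_X$-modules have finite dimensional de Rham cohomology on every semianalytic open subset of $X$, and that the dimensions are bounded in analytic families. We also show that overconvergent and ordinary de Rham cohomology agree for holonomic coefficients, and we prove finiteness on $X$ for weakly holonomic $\Dcap_X$-modules.
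\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.~Bernstein, a holonomic $\sD$-module on a smooth algebraic variety in characteristic zero has finite dimensional de Rham cohomology (see \cite[Chapter 1]{Bjork} and \cite[Theorem 3.2.3]{HTT}). Whether this remains true on rigid analytic varieties depends on the residue field. Over a $p$-adic field it fails for the structure sheaf of the closed unit disc, and the known theorems use overconvergent functions. Thus E.~Gro{\ss}e-Kl\"onne \cite{GK2} treats constant coefficients on a large class of dagger spaces, and K.~Kedlaya \cite{Kedlaya} treats overconvergent $F$-isocrystals. For connections on curves, J.~Poineau and A.~Pulita \cite{PP} give finiteness criteria over any nonarchimedean field of characteristic zero.

In residue characteristic zero, F.~R\k{a}czka \cite[Theorem 1.1]{R2} proved finiteness for all holonomic modules on smooth, quasi-compact, quasi-separated varieties, provided that the ground field is discretely valued. To our knowledge this is the strongest earlier result in arbitrary dimension. He predicted that it extends to non-discrete valuations, to overconvergent cohomology, and to the $\Dcap$-modules of K.~Ardakov, A.~Bode and S.~Wadsley. We prove all three extensions. For holonomic $\sD$-modules we also treat subsets that are not quasi-compact, and we obtain bounds that are uniform in parameters.

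Let $K$ be \emph{any} complete, nontrivially valued nonarchimedean field of residue characteristic zero. We write
\[
b(U,\sM)=\sum_i\dim H^i_{\dR}(U,\sM).
\]
An open subset is \emph{semianalytic} if it is a finite union of sets cut out in open affinoids by finitely many conditions $|f|\le|g|\neq0$ and $|f|<|g|$ (see Subsection \ref{Semi}). In a quasi-compact variety, examples are the variety itself, Zariski open subsets, and tubes in formal models.

\begin{thm}\label{Main}
Let $X$ be a smooth, quasi-compact, quasi-separated rigid analytic variety over $K$ and let $U\subset X$ be a semianalytic open subset. If a coherent $\sD_X$-module $\sM$ is holonomic on $U$, then $b(U,\sM)<\infty$.
\end{thm}

R\k{a}czka's theorem is the case where $U=X$ and $K$ is discretely valued. Theorem \ref{Main} is in turn the case $S=\Spa K$ of the following result.

\begin{thm}\label{Uniform}
Let $X\to S$ be a smooth morphism of quasi-compact, quasi-separated rigid analytic varieties over $K$, let $U\subset X$ be a semianalytic open subset, and let $\sM$ be a coherent $\sD_{X/S}$-module. There is a constant $C$ such that
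\[
b(U_s,\sM_s)\le C
\]
for every complete valued extension $L/K$ and every $s\in S(L)$ for which $\sM_s$ is holonomic on $U_s$.
\end{thm}

In the overconvergent setting we prove a comparison theorem, which needs no compactness assumption.

\begin{thm}\label{Dagger}
Let $X^\dagger$ be a smooth dagger space over $K$ with associated rigid variety $X$. Let $\sM^\dagger$ be a holonomic $\sD_{X^\dagger}$-module and put $\sM=\cO_X\otimes_{\cO_{X^\dagger}}\sM^\dagger$. Then the natural maps
\[
H^i_{\dR}(X^\dagger,\sM^\dagger)\to H^i_{\dR}(X,\sM)
\]
are isomorphisms. In particular, the left-hand side is finite dimensional if $X^\dagger$ is quasi-compact and quasi-separated.
\end{thm}

\begin{thm}\label{Cap}
Let $X$ be a smooth, quasi-compact, quasi-separated rigid analytic variety over $K$. Then $b(X,\sM)<\infty$ for every weakly holonomic coadmissible $\Dcap_X$-module $\sM$.
\end{thm}

We outline the proofs. From \cite{R1,R2} we take the following plan: embed an affinoid in a polydisc, extend scalars to the completed Weyl algebra $\Dd$, and reduce to the Weyl algebra over the residue field. Two examples show what has to be added to it.

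First, the descent to the residue field in \cite{R1} rests on noetherian lattices and Nakayama's lemma, and both fail for a dense valuation. Choose $c_m\in K$ with $|c_m|<1$ and $\prod|c_m|>0$. The operator $x^m\mapsto x^m-c_mx^{m+1}$ on $K\langle x\rangle$ reduces to the identity, but $1$ is not in its image. We therefore work with operators at distance strictly less than $1$ from their reductions. That the reduction of a holonomic module is holonomic then follows by comparing the growth of two Ext modules (Section \ref{Polydisc}).

Second, consider $x\partial-\lambda$ on the circle $|x|=1$. Its kernel and cokernel are one dimensional for $\lambda\in\mathbb Z$ and vanish otherwise. So Betti numbers are not Zariski constructible in families, and Theorem \ref{Uniform} cannot come from generic base change. We prove instead that only finitely many Hilbert functions occur among the reductions of the members of a family (Section \ref{Families}). For this we perform Gr\"obner division with parameters in the rings of separated power series of L.~Lipshitz and Z.~Robinson \cite{LR}. The resulting bounds for rational subdomains (Section \ref{Direct}) pass to increasing unions, which is how quasi-compactness is removed.

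Section \ref{Radius} shows that a small increase of the radius of a polydisc does not change the cohomology, and Section \ref{Infinite} treats operators of infinite order. The four theorems are deduced in Section \ref{Proofs}, where we also give examples delimiting their hypotheses. The constant in Theorem \ref{Uniform} comes from a compactness argument and is not effective.

\section{Preliminary results}

Let $\mathfrak o_K$ be the valuation ring of $K$ and $k$ its residue field. Fix $\varpi\in K$ with $0<|\varpi|<1$. Extensions $L/K$ are complete and real valued. We put $T_n=K\langle x_1,\dots,x_n\rangle$ and $\BB^n=\Spa T_n$.

\subsection{Semianalytic subsets}\label{Semi}

We regard rigid varieties as adic spaces. For functions $f,g$ on an open affinoid $V\subset X$ we define
\[
\{|f|<|g|\}=\bigcup_{N\ge1}\{|f^N|\le|\varpi g^N|\ne0\}\subset V.
\]
This corresponds to the admissible open set given by the strict inequality in classical rigid geometry. A \emph{basic} subset of $V$ is a finite intersection of sets of the forms $\{|f|\le|g|\ne0\}$ and $\{|f|<|g|\}$. A \emph{semianalytic open subset} of $X$ is a finite union of basic subsets of open affinoids.

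\subsection{$\sD$-modules}

A \emph{chart} is a smooth affinoid algebra $A$ with elements $x_1,\dots,x_d$ whose differentials form a basis of $\Omega_A$. Let $\theta_1,\dots,\theta_d$ be the dual derivations and let $\cD_A=A[\theta_1,\dots,\theta_d]$. For $A=T_n$ we write $\partial_i$ and $\cD_n$. The transposition $\theta_i\mapsto-\theta_i$ exchanges left and right modules, also over all the completions used below. \emph{Modules over rings are right modules unless we say otherwise.} The \emph{grade} of a module $M$ over a ring $R$ is $\inf\{i:\Ext^i_R(M,R)\ne0\}$.

We use the following standard facts. For the first two see \cite{MN} and \cite[\S\S2.2, 2.3, 2.7]{R2}; they hold over every nonarchimedean field of characteristic zero.
\begin{enumerate}
\item[(D1)] The ring $\cD_A$ is noetherian. Finitely generated $\cD_A$-modules $M$ correspond to globally finitely presented $\sD$-modules $\sM$ on $\Spa A$. The de Rham cohomology of $\sM$ is computed by the Koszul complex of $\theta_1,\dots,\theta_d$ on $M$, so that $H^i_{\dR}(\Spa A,\sM)=\Tor_{d-i}^{\cD_A}(M,A)$.
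\item[(D2)] The sheaf $\sM$ is holonomic if and only if $M$ has grade at least $d$. Equivalently, $\gr M$ has Krull dimension at most $d$ for a good filtration.
\item[(D3)] We have $b(U_1\cup\dots\cup U_m,\sM)\le\sum_{J\ne\emptyset}b(\bigcap_{j\in J}U_j,\sM)$ for open subsets $U_j$, by the \v Cech spectral sequence.
\item[(D4)] Let $R\to R'$ be a map of noetherian rings that is flat on both sides, and let $M$ be finitely generated. The grade of $M\otimes_RR'$ is at least that of $M$, and $\Tor_i^R(M,E)=\Tor_i^{R'}(M\otimes_RR',E)$ for every left $R'$-module $E$.
\end{enumerate}
On a dagger space, holonomicity is defined by the same local condition on the grade.

\subsection{The Weyl algebra}\label{Weyl}

Let $W=W_n(k)$ be the Weyl algebra with its Bernstein filtration $F$. The dimension of a finitely generated module $V$ is the degree of the Hilbert polynomial of a good filtration. If $V\ne0$ has dimension $2n-g$, then $g\le n$ and
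\begin{equation}\label{Auslander}
\begin{gathered}
\Ext^i_W(V,W)=0\quad(i<g),\\
\dim\Ext^g_W(V,W)=2n-g>\dim\Ext^{g+1}_W(V,W).
\end{gathered}
\end{equation}
The multiplicity $e(V)=\lim n!\,j^{-n}\dim_kF_jV$ is additive on holonomic modules. A module with an exhaustive compatible filtration $\Gamma$ such that $\dim_k\Gamma_j\le cj^n/n!+O(j^{n-1})$ is holonomic of multiplicity at most $c$. See \cite[Chapters 1 and 2]{Bjork} and \cite[Appendix D]{HTT}.

The next lemma is Bernstein's argument with the multiplicities recorded.

\begin{lem}\label{Bernstein}
If $V$ is holonomic, then $\sum_i\dim_k\Tor_i^W(V,k[x])\le2^{n(n+1)/2}e(V)$.
\end{lem}

\begin{proof}
Let $V'$ and $V''$ be the kernel and cokernel of $V\to V[\partial_n^{-1}]$. The filtration $F_{2j}(V/V')\partial_n^{-j}$ shows that $e(V[\partial_n^{-1}])\le2^ne(V/V')$. Hence $e(V')+e(V'')\le2^ne(V)$.

By Kashiwara's lemma, a holonomic module $E$ on which $\partial_n$ is locally nilpotent equals $E_0\otimes_kk[x_n]$, where $E_0=\ker\partial_n$. So $\partial_n$ is surjective on $E$, and $E_0$ is a holonomic $W_{n-1}(k)$-module with $e(E_0)=e(E)$. By the snake lemma, the kernel and cokernel of $\partial_n$ on $V$ are $V'_0$ and $V''_0$. The Tor groups are the homology of the Koszul complex of $\partial_1,\dots,\partial_n$, so the bound follows by induction on $n$.
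\end{proof}

Call a complex of filtered vector spaces \emph{almost strict} if in each degree there is a $c$ such that, for all $j$, every boundary in $F_j$ is the boundary of an element of $F_{j+c}$. A complex of finite free $W$-modules is almost strict, since any two good filtrations of a module are equivalent. The following lemma is a form of the truncation by weights used by Oaku and Takayama \cite{OT}.

\begin{lem}\label{Strict}
Let $P_\bullet$ be a resolution of a holonomic module $V$ by finite free modules. Then $P_\bullet\otimes_Wk[x]$, filtered by the degree of polynomials, is almost strict.
\end{lem}

\begin{proof}
Two resolutions are homotopy equivalent, and a matrix over $W$ raises degrees by a bounded amount. So it suffices to treat one resolution.

Give $x_i$ weight $1$ and $\partial_i$ weight $-1$. Write $V=W^r/N$ and filter it by weight. Then $\gr V=W^r/\mathrm{in}(N)$, where $\mathrm{in}(N)$ is spanned by the highest weight parts of the elements of $N$. Since $\dim(\mathrm{in}(N)\cap F_jW^r)\ge\dim(N\cap F_jW^r)$, the module $\gr V$ is holonomic. The Rees ring of the weight filtration is the noetherian ring $W[h]$. A graded free resolution of the Rees module of $V$ gives a filtered resolution $P_\bullet$ by finite free modules such that $\gr P_\bullet$ resolves $\gr V$.

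On each term of $P_\bullet\otimes k[x]$ the induced filtration is the degree filtration, shifted on each summand. By Lemma \ref{Bernstein} the graded complex $\gr P_\bullet\otimes k[x]$ is exact in all weights larger than some $j_0$. Suppose that $dy$ has weight at most $j$, where $j\ge j_0$, and that $y$ has larger weight. The highest part of $y$ is then a cycle of the graded complex, hence a boundary. Subtracting a boundary from $y$ lowers its weight, and after finitely many steps $y$ has weight at most $j$.
\end{proof}

\subsection{Nearly constant maps}

Since $\operatorname{char}k=0$, Hensel's lemma gives a coefficient field $k\subset\mathfrak o_K$, which we fix. For a $k$-vector space $V$, let $V_K$ be the completion of $V\otimes_kK$ for the norm in which any basis of $V$ is orthonormal. An element $v\in V_K$ with $|v|\le1$ has a reduction $\ov v\in V\subset V_K$, and $|v-\ov v|<1$. For a $K$-subspace $N\subset V_K$, let $\ov N\subset V$ be the reduction of its unit ball.

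A $k$-linear map $V\to V'$ extends to $V_K\to V'_K$, and we keep its name. A bounded map $\varphi:V_K\to V'_K$ is \emph{nearly constant} if $\|\varphi-\ov\varphi\|<1$ for a $k$-linear map $\ov\varphi:V\to V'$, which is then unique.

\begin{lem}\label{Lift}
Let $\varphi:V_K\to V'_K$ be nearly constant.
\begin{enumerate}
\item If $\ov\varphi$ is bijective, then $\varphi$ is an isometric isomorphism.
\item Let $Z$ be a complement of $\im\ov\varphi$ in $V'$. Every $f\in V'_K$ can be written as $\varphi(q)+f'$ with $f'\in Z_K$ and $|q|,|f'|\le|f|$.
\item Suppose that $\im\varphi$ lies in a subspace $N$ with $\ov N=\im\ov\varphi$. Then $N$ is closed, every $f\in N$ equals $\varphi(q)$ for some $q$ with $|q|=|f|$, and $\ov{\ker\varphi}=\ker\ov\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
The geometric series gives (1). For (2), choose a complement $E$ of $\ker\ov\varphi$ and apply (1) to $E_K\oplus Z_K\to V'_K$, $(q,f')\mapsto\varphi(q)+f'$. In (3) we have $N\cap Z_K=0$ because $\ov N\cap Z=0$. So $\varphi:E_K\to N$ is an isometric isomorphism. If $v\in\ker\ov\varphi$, then $\varphi(v)=\varphi(q)$ with $|q|<1$, and $v-q\in\ker\varphi$ reduces to $v$.
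\end{proof}

Suppose that $V$ and $V'$ have exhaustive filtrations $(F_j)_{j\ge0}$ by finite dimensional subspaces. A bounded map $V_K\to V'_K$ has \emph{finite degree} if for some $c$ it sends every $F_jV\otimes K$ into $F_{j+c}V'\otimes K$. It is \emph{controlled} if it is a limit of such maps in the operator norm. Sums, composites and norm limits of controlled maps are controlled.

We next record a form of the homological perturbation lemma. Let $C^\bullet$ be a complex with terms $C^i=(\ov C^i)_K$ and nearly constant differentials $d$. Choose decompositions
\[
\ov C^i=B^i\oplus H^i\oplus E^i,
\]
where $B^i$ is the space of boundaries and $B^i\oplus H^i$ is the space of cycles of $(\ov C^\bullet,\ov d)$. In the filtered case we choose the complements inductively in each $F_j$, so that the projections preserve $F$. Let $\sigma:\ov C^i\to\ov C^{i-1}$ vanish on $H^i\oplus E^i$ and be inverse to $\ov d:E^{i-1}\to B^i$ on $B^i$. Put $\Psi=1+(d-\ov d)\sigma$.

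\begin{lem}\label{Perturb}
The map $\Psi$ is an isometric automorphism, $d$ is isometric on $E^i_K$, and
\begin{equation}\label{Hodge}
C^i=dE^{i-1}_K\oplus H^i_K\oplus E^i_K
\end{equation}
is an orthogonal sum. If $H^i(\ov C^\bullet)$ is finite dimensional, then $\dim_KH^i(C^\bullet)\le\dim_kH^i(\ov C^\bullet)$. If $d$ is controlled and $\ov C^\bullet$ is almost strict, then $\sigma$ and $\Psi^{-1}$ are controlled.
\end{lem}

\begin{proof}
We have $\|1-\Psi\|<1$. Moreover $\Psi$ is the identity on $H^i_K\oplus E^i_K$, and $\Psi(\ov dy)=dy$ for $y\in E_K^{i-1}$. This proves the first sentence. The subcomplex with terms $dE^{i-1}_K\oplus E^i_K$ is acyclic and the quotient has terms $H^i_K$, which gives the inequality. Finally, almost strictness implies that $\sigma$ has finite degree, and $\Psi^{-1}=\sum_{l\ge0}(1-\Psi)^l$.
\end{proof}

\section{Modules over the completed Weyl algebra}\label{Polydisc}

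We have $T_n=k[x]_K$. The completed Weyl algebra is $\Dd=W_K$, and it contains $\cD_n$ as a dense subring. This section proves the following extension of \cite[Theorem 1.1]{R1}.

\begin{prop}\label{Disc}
Let $M=\Dd^r/N$ have grade at least $n$. Then the $W$-module $\ov M=W^r/\ov N$ is holonomic, and
\[
\sum_i\dim_K\Tor_i^{\Dd}(M,T_n)\le2^{n(n+1)/2}e(\ov M).
\]
\end{prop}

Bode \cite{Bode} studies the homological algebra of deformed completed Weyl algebras over non-discretely valued fields by means of almost mathematics. We do not use his results.

\subsection{Resolutions and flatness}

Let $P\in\Dd$ have norm at most $1$. Multiplication by $P$ on either side of $\Dd$ is nearly constant, since $|P-\ov P|<1$. It is controlled, since $P$ is a limit of polynomial operators. The same holds for the action of $P$ on $T_n$. The next lemma is the analogue of the strict closedness of ideals in $T_n$ \cite[5.2.7]{BGR}.

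\begin{lem}\label{Resolution}
The ring $\Dd$ is noetherian and every submodule $N\subset\Dd^r$ is closed. The module $\Dd^r/N$ has a resolution by finite free modules whose differentials have norm at most $1$ and whose reduction resolves $W^r/\ov N$.
\end{lem}

\begin{proof}
Lift finitely many generators of the $W$-module $\ov N$ to $N$. They define a map $\varphi:\Dd^m\to\Dd^r$ to which Lemma \ref{Lift}(3) applies. So $N=\im\varphi$ is closed and $\ov{\ker\varphi}=\ker\ov\varphi$. Repeat the construction with $\ker\varphi$.
\end{proof}

\begin{lem}\label{Flat}
The map $\cD_n\to\Dd$ is flat on both sides.
\end{lem}

\begin{proof}
Let $W^{\le j}$ be the space of operators of order at most $j$, so that $\cD_n^{\le j}=(W^{\le j})_K$. For a submodule $N\subset\cD_n^r$ put $N_j=N\cap(\cD_n^{\le j})^r$. Then $\bigoplus_j\ov{N_j}$ is a graded submodule of a finite free module over the noetherian Rees ring $\bigoplus_jW^{\le j}$. Lift finitely many homogeneous generators to elements $G_l\in N_{j_l}$. For each $j$, Lemma \ref{Lift}(3) applies to the map
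\[
\bigoplus_l\cD_n^{\le j-j_l}\to(\cD_n^{\le j})^r,\qquad(Q_l)\mapsto\sum_lG_lQ_l,
\]
and the subspace $N_j$. Hence every $f\in N$ equals $\sum G_lQ_l$ with $|Q_l|\le|f|$.

It follows that every map between finite free $\cD_n$-modules is open onto its image. An exact sequence of such modules therefore stays exact after completion. Thus $\Tor_1^{\cD_n}(M,\Dd)=0$ for all finitely generated $M$. The other side follows by transposition.
\end{proof}

\subsection{Proof of Proposition \ref{Disc}}

\begin{proof}
Let $P_\bullet$ be the resolution from Lemma \ref{Resolution}. Suppose that $\ov M$ has dimension $2n-g$ with $g<n$. Apply Lemma \ref{Perturb} to $C^\bullet=\Hom(P_\bullet,\Dd)$ with the Bernstein filtration. The spaces $H^i$ are identified with $\Ext^i_W(\ov M,W)$, and their filtrations are good. Let $\delta:H^g_K\to H^{g+1}_K$ be the component of $d$ for the decomposition \eqref{Hodge}. It is the composite of $\Psi^{-1}d$ with a projection that preserves $F$, so it is controlled.

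Fix $\eps>0$ and choose $\delta'$ of finite degree with $\|\delta-\delta'\|\le\eps$. By \eqref{Auslander}, for any $c$ we have $\dim F_jH^g>\dim F_{j+c}H^{g+1}$ when $j$ is large. So $\delta'$ is not injective, and there is $h\in H^g_K$ with $|h|=1$ and $|\delta h|\le\eps$. Write
\[
dh=dy+\delta h+y',\qquad y\in E^g_K,\quad y'\in E^{g+1}_K.
\]
Applying $d$ gives $|y'|=|dy'|=|d\delta h|\le\eps$. Therefore $|d(h-y)|\le\eps$.

The submodule $dC^g$ is closed. By the open mapping theorem, the distance from $h-y$ to $\ker d$ is at most $c_0\eps$, with $c_0$ independent of $\eps$. On the other hand, $\Ext^g(M,\Dd)=0$ and $H^{g-1}=0$, so the kernel of $d$ on $C^g$ is $dE_K^{g-1}$. By \eqref{Hodge} the distance is at least $|h|=1$. This is a contradiction for small $\eps$, so $\ov M$ is holonomic.

The complex $P_\bullet\otimes_{\Dd}T_n$ has nearly constant differentials, and its reduction computes $\Tor^W_*(\ov M,k[x])$. The bound follows from Lemmas \ref{Perturb} and \ref{Bernstein}.
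\end{proof}

\section{Families of modules over the completed Weyl algebra}\label{Families}

We now let the module of Section \ref{Polydisc} vary. For an extension $L/K$ with residue field $\ell$, write $\DL$ for the completed Weyl algebra over $L$. Hilbert functions of quotients of $W_n(\ell)^r$ refer to the image of the Bernstein filtration.

\begin{prop}\label{Hilbert}
Let $B$ be a $K$-affinoid algebra and let $P_1,\dots,P_a\in(B\widehat\otimes_K\Dd)^r$. For a continuous $K$-algebra map $s:B\to L$, let $N_s\subset\DL^r$ be the submodule generated by the $P_j(s)$. As $L$ and $s$ vary, the modules $W_n(\ell)^r/\ov{N_s}$ have only finitely many Hilbert functions.
\end{prop}

\subsection{Division}

This subsection adapts Gr\"obner bases over Tate algebras \cite{CVV} to $\Dd$. It will be applied over the various fields $L$.

Write $X^\alpha$, with $\alpha\in\NN^{2n}$, for the monomials $x^{\alpha'}\partial^{\alpha''}$. The monomials $X^\nu$ of $W^r$ are indexed by $\Lambda=\NN^{2n}\times\{1,\dots,r\}$, on which $\NN^{2n}$ acts by addition. Order $\Lambda$ first by degree and then lexicographically. Note that $X^\nu X^\alpha-X^{\nu+\alpha}$ is an integer combination of monomials of lower degree. The \emph{leading exponent} of a nonzero $G\in\Dd^r$ is the largest $\nu$ for which the coefficient of $X^\nu$ has absolute value $|G|$. If this \emph{leading coefficient} is $1$, we call $G$ \emph{monic}.

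Let $G_1,\dots,G_m$ be monic with leading exponents $\mu_1,\dots,\mu_m$. Put
\[
\Delta_j=(\mu_j+\NN^{2n})\setminus(\Delta_1\cup\dots\cup\Delta_{j-1}),\qquad
\Delta_0=\Lambda\setminus(\Delta_1\cup\dots\cup\Delta_m).
\]
For $f=\sum a_\nu X^\nu$ set $\pi_0f=\sum_{\nu\in\Delta_0}a_\nu X^\nu$ and $\pi_jf=\sum_{\nu\in\Delta_j}a_\nu X^{\nu-\mu_j}$ for $j\geq1$. The map
\begin{equation}\label{Phi}
\Phi(f)=\pi_0f+\sum_{j=1}^mG_j\,\pi_jf
\end{equation}
is nearly constant, and its reduction is unitriangular for the order on $\Lambda$. By Lemma \ref{Lift}(1) it is an isometric automorphism of $\Dd^r$, and it preserves leading exponents. The \emph{remainder} of $f$ is $\rem f=\pi_0\Phi^{-1}f$. It is congruent to $f$ modulo $\sum G_j\Dd$.

If $\mu_j+\NN^{2n}$ meets $\mu_l+\NN^{2n}$, the intersection has the form $\lambda+\NN^{2n}$. In that case we put $S_{jl}=G_jX^{\lambda-\mu_j}-G_lX^{\lambda-\mu_l}$.

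\begin{lem}[Buchberger's criterion]\label{Buchberger}
If all $S_{jl}$ have remainder zero, then the set of leading exponents of nonzero elements of $\sum G_j\Dd$ is $\Lambda\setminus\Delta_0$.
\end{lem}

\begin{proof}
Every exponent outside $\Delta_0$ occurs. Since $\Phi$ preserves leading exponents, it remains to show that $\gamma=\sup_{j,\alpha}|\rem(G_jX^\alpha)|$ is zero. Note that $\gamma\le1$.

By assumption $S_{jl}=\sum_hG_hQ_h$ with $Q_h=\pi_h\Phi^{-1}S_{jl}$. By triangularity, $\ov Q_h$ involves only monomials $X^\beta$ with $\mu_h+\beta<\lambda$. Choose $\eps<1$ with $|Q_h-\ov Q_h|\le\eps$ for all $j,l,h$. We prove that $|\rem(G_jX^\alpha)|\le\eps\gamma$ by induction on $\nu=\mu_j+\alpha$.

Let $\nu\in\Delta_l$. Then $l\geq1$, and $G_lX^{\nu-\mu_l}=\Phi(X^\nu)$ has remainder zero. Multiply the expression for $S_{jl}$ on the right by $X^{\nu-\lambda}$. This writes $G_jX^\alpha-G_lX^{\nu-\mu_l}$ as a $k$-linear combination of elements $G_hX^\beta$ with $\mu_h+\beta<\nu$, plus a sum $\sum G_hQ'_h$ with $|Q'_h|\le\eps$. All these terms have remainder of norm at most $\eps\gamma$. This completes the induction, so $\gamma\le\eps\gamma$ and $\gamma=0$.
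\end{proof}

\subsection{Separated power series}

For finite tuples $u,v$ of central variables put
\[
R=k[u][\![v]\!],\qquad\cW=W[u][\![v]\!].
\]
The elements of $\cW^r$ are the series $\sum a_\nu X^\nu$ whose coefficients $a_\nu\in R$ tend to zero $v$-adically. Treating $R$ and $\cW$ as abstract $k$-vector spaces, we form the Banach algebras $R_K$ and $\cW_K$. The first is a ring of separated power series in the sense of \cite{LR}.

A \emph{point} $z$ over $L$ assigns to each $u_i$ an element of $L$ of absolute value $\le1$, and to each $v_i$ an element of absolute value $<1$. Evaluation at $z$ maps $R$ and $\cW$ to the unit balls of $L$ and $\DL$. It therefore extends to $K$-algebra maps $R_K\to L$ and $\cW_K\to\DL$ of norm at most $1$. These commute with taking the coefficient of a monomial.

The next lemma is a version of the finiteness argument of Denef and van den Dries \cite{DvdD}, known as the strong noetherian property \cite{CL}.

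\begin{lem}\label{Content}
Every $P\in\cW_K^r$ is a finite sum $\sum g_jQ_j$, where $Q_j\in\cW_K^r$ has norm at most $1$, and $g_j\in R_K$ satisfies $|g_j(z)|\le|P(z)|$ at all points $z$.
\end{lem}

\begin{proof}
Let $J$ be the set of $g\in R_K$ with $|g(z)|\le|P(z)|$ for all $z$. It is a module over the unit ball of $R_K$, and it contains the coefficients of $P$. We construct elements $g_j=c_jg_j'\in J$ with $c_j\in K^\times$ and $|g'_j|=1$, and expressions
\[
P=\sum_{j\le m}g_jQ_j+P^{(m)},\qquad|Q_j|\le1,\qquad|P^{(m)}|\le|c_j|\quad(j\le m).
\]
We require that $P^{(m)}\in Z_K$ for some complement $Z$ of $\mathfrak a_m\cW^r$, where $\mathfrak a_m=(\ov{g'_1},\dots,\ov{g'_m})\subset R$. Start with $P^{(0)}=P$.

Suppose that $P^{(m)}\ne0$, and choose $c_{m+1}$ with $|c_{m+1}|=|P^{(m)}|$. The reduction of $P^{(m)}/c_{m+1}$ is not in $\mathfrak a_m\cW^r$. By the Artin--Rees lemma, $\mathfrak a_m\cW^r$ consists of all elements of $\cW^r$ with coefficients in $\mathfrak a_m$. So some coefficient $g_{m+1}=c_{m+1}g'_{m+1}$ of $P^{(m)}$ satisfies $\ov{g'_{m+1}}\notin\mathfrak a_m$. It lies in $J$ by the displayed equation. Lemma \ref{Lift}(2) gives
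\[
P^{(m)}=\sum_{j\le m+1}g'_jq_j+P^{(m+1)},\qquad|q_j|,\,|P^{(m+1)}|\le|P^{(m)}|,
\]
with $P^{(m+1)}$ as required. Add $q_j/c_j$ to $Q_j$, starting from $Q_{m+1}=0$. The ideals $\mathfrak a_m$ increase strictly and $R$ is noetherian, so some $P^{(m)}$ is zero.
\end{proof}

\subsection{Proof of Proposition \ref{Hilbert}}

\begin{proof}
Lifting the $P_j$, we may assume that $B=K\langle u\rangle$, so that $P_j\in W[u]_K^r$. Suppose that maps $s_i:B\to L_i$, $i\in\NN$, give pairwise distinct Hilbert functions. Fix a nonprincipal ultrafilter on $\NN$; ``almost all'' will refer to it.

Call a sequence $f_i\in\widehat{\cD}_{n,L_i}^r$ \emph{analytic} if there are tuples $u,v$, an element $P\in\cW^r_K$ and points $z_i$ over $L_i$ such that $f_i=P(z_i)$ for almost all $i$. Finitely many analytic sequences can be represented with the same variables and points, by concatenating the tuples. The sequences $(P_j(s_i))_i$ are analytic.

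\emph{Step 1. Let $(f_i)$ be analytic and almost always nonzero, and let $c_i$ be the leading coefficient of $f_i$. Then almost all $f_i$ have the same leading exponent $\mu$. Moreover, $(f_i/c_i)$ is analytic, and is represented by an element $G$ with $|G|\le1$ and}
\begin{equation}\label{Monic}
\ov G\equiv X^\mu+\sum_{\nu<\mu}a_\nu(u)X^\nu\pmod v.
\end{equation}

Let $P=\sum g_jQ_j$ represent $(f_i)$, with $g_j,Q_j$ as in Lemma \ref{Content}. Adjoin to $u$ new variables $u'_j$ with values $g_j(z_i)/c_i\in\mathfrak o_{L_i}$. Then $Q=\sum u'_jQ_j$ has norm at most $1$ and represents $(f_i/c_i)$. Modulo $v$, its reduction is a \emph{finite} sum $\sum a_\nu(u)X^\nu$, and
\[
\Bigl|f_i/c_i-\sum a_\nu(z_i)X^\nu\Bigr|<1.
\]
So the leading exponents lie in a finite set, and almost all of them equal some $\mu$. For these $i$ we have $|a_\nu(z_i)-\delta_{\mu\nu}|<1$ whenever $\nu\ge\mu$. For each of the finitely many $\nu\ge\mu$ in the sum, adjoin to $v$ a new variable $v'_\nu$ with values $a_\nu(z_i)-\delta_{\mu\nu}$. Then
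\[
G=Q+\sum_{\nu\ge\mu}\bigl(v'_\nu+\delta_{\mu\nu}-a_\nu(u)\bigr)X^\nu
\]
has the same values as $Q$ at the points $z_i$, and it satisfies \eqref{Monic}.

\emph{Step 2. Let $G_1,\dots,G_m\in\cW_K^r$ be as in Step 1, with exponents $\mu_1,\dots,\mu_m$. The remainders of an analytic sequence on division by $G_1(z_i),\dots,G_m(z_i)$ form an analytic sequence.}

Formula \eqref{Phi} defines a nearly constant endomorphism $\Phi$ of $\cW_K^r$. Its reduction is $R$-linear, and modulo $v$ it is unitriangular on the free $k[u]$-module $W[u]^r$. So it is bijective on each graded piece of the $v$-adic filtration, and hence on $\cW^r$. By Lemma \ref{Lift}(1), $\Phi$ is bijective. Since $\Phi$ and $\pi_0$ commute with evaluation, the remainder of $P(z_i)$ is $(\pi_0\Phi^{-1}P)(z_i)$.

\emph{Step 3.} Let $\Gamma\subset\Lambda$ be the set of exponents $\mu$ that arise in Step 1 from analytic sequences with $f_i\in N_{s_i}$. By Dickson's lemma there are $\mu_1,\dots,\mu_m\in\Gamma$ with $\Gamma\subset\bigcup_j(\mu_j+\NN^{2n})$. Choose corresponding elements $G_j$ as in Step 1, so that $G_j(z_i)\in N_{s_i}$.

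Let $(f_i)$ be any analytic sequence with $f_i\in N_{s_i}$. Its remainders lie in $N_{s_i}$, form an analytic sequence by Step 2, and are supported on $\Delta_0$. As $\Delta_0\cap\Gamma=\emptyset$, Step 1 shows that almost all of them vanish. Apply this to the generators $P_j(s_i)$ and to the elements $S_{jl}$ formed from the $G_j(z_i)$. For almost all $i$, the $G_j(z_i)$ then generate $N_{s_i}$ and satisfy the hypothesis of Lemma \ref{Buchberger}.

For these $i$, the set of leading exponents of $\ov{N_{s_i}}$ is $\Lambda\setminus\Delta_0$. Our order refines the degree, so the value of the Hilbert function at $j$ is the number of elements of $\Delta_0$ of degree at most $j$. This does not depend on $i$, a contradiction.
\end{proof}

\section{Direct images and rational subdomains}\label{Direct}

Let $B$ be a $K$-affinoid algebra. Let $A$ be a smooth affinoid $B$-algebra with elements $x_1,\dots,x_d$ whose differentials form a basis of $\Omega_{A/B}$. Put $\cD_{A/B}=A[\theta_1,\dots,\theta_d]$. A subscript $s$ denotes the fibre at a point $s:B\to L$. Our aim is the following local form of Theorem \ref{Uniform}.

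\begin{prop}\label{Rational}
Let $M$ be a finitely generated $\cD_{A/B}$-module and let $f_j,g_j\in A$ for $1\le j\le a$. There is a constant $C$ with the following property. Given $s:B\to L$ and $t_1,\dots,t_a\in|L^\times|^{\mathbb Q}$, put
\[
V=\{|f_j|\le t_j|g_j|\text{ for all }j\}\subset\Spa A_s.
\]
If no $g_j$ has a zero on $V$ and $M_s$ is holonomic on $V$, then $b(V,M_s)\le C$.
\end{prop}

\subsection{Direct image along a closed embedding}

In this subsection $T$ is the algebra of a closed polydisc with coordinates $x_1,\dots,x_n$, and $A=T/I$ is a chart with coordinates $x_1,\dots,x_d$. After rescaling its coordinates, every chart has such a presentation with $T=T_n$. Put
\[
\cT=\cD_T/I\cD_T=A\otimes_T\cD_T.
\]
Functions and derivations of $A$ act on $\cT$ through left multiplication by arbitrary lifts to $T$. This makes $\cT$ a $(\cD_A,\cD_T)$-bimodule, and we set $i_+M=M\otimes_{\cD_A}\cT$. We fix lifts
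\begin{equation}\label{Theta}
\widetilde\theta_i=\partial_i+\sum_{l>d}b_{il}\partial_l,\qquad b_{il}\in T,
\end{equation}
of the $\theta_i$. The following lemma is standard; compare \cite[Lemma 4.2]{R2}.

\begin{lem}\label{Push}
Let $M$ be a finitely generated $\cD_A$-module.
\begin{enumerate}
\item If $M$ has grade at least $d$, then $i_+M$ has grade at least $n$.
\item Let $T'$ be $T$ or the algebra of a smaller concentric polydisc. Then $\Tor_j^{\cD_T}(i_+M,T')=\Tor_j^{\cD_A}(M,T'/IT')$, naturally in $T'$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Theta}, the ring $\gr\cT=A[\xi_1,\dots,\xi_n]$ is a polynomial ring over $\gr\cD_A$ in $\xi_{d+1},\dots,\xi_n$. So $\cT$ is a filtered free left $\cD_A$-module on the monomials in $\partial_{d+1},\dots,\partial_n$. A good filtration on $M$ therefore induces one on $i_+M$ with $\gr i_+M=(\gr M)[\xi_{d+1},\dots,\xi_n]$. Now (1) follows from (D2).

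Since $\cD_T$ and $T'$ are flat over $T$, we have $\cT\otimes^{\mathbf L}_{\cD_T}T'=T'/IT'$. Part (2) follows by associativity of the derived tensor product.
\end{proof}

\subsection{Proof of Proposition \ref{Rational}}

\begin{proof}
A finite extension of $L$ changes neither the hypotheses nor $b(V,M_s)$. So we may assume that $t_j=|\lambda_j/\lambda'_j|$ with nonzero $\lambda_j,\lambda'_j\in\mathfrak o_L$. Treat these as new parameters: replace $B,A$ by $B\langle\lambda,\lambda'\rangle,A\langle\lambda,\lambda'\rangle$, and replace $f_j,g_j$ by $\lambda'_jf_j,\lambda_jg_j$. This reduces us to $t_j=1$. Put
\[
g=g_1\cdots g_a,\qquad A'=A\langle y_1,\dots,y_a\rangle/(g_jy_j-f_j).
\]
Let $s$ satisfy the hypotheses. The image of $\Spa A'_s$ in $\Spa A_s$ is $V$, so $g$ is a unit of $A'_s$. Hence $|g|\ge|\varpi|^N$ on $V$ for some $N$. Thus $V$ is the Weierstrass domain $\{|f_j/g_j|\le1\}$ in the Laurent domain $\{|g|\ge|\varpi|^N\}$, and $\cO(V)=A'_s$.

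After rescaling the coordinates, choose a presentation $A'=B\langle x_1,\dots,x_n\rangle/(h_1,\dots,h_p)$ in which each of $x_{d+1},\dots,x_n$ maps to an element of $A$ or to some $y_j$. It gives a closed embedding $i:V\to\BB^n_L$. We shall find a presentation of $i_+(M_s|_V)$ that depends analytically on $s$.

Put $\eta_i=g^2\theta_i$. By the quotient rule, $\eta_i(x_l)\in\cO(V)$ is the image of an element $c_{il}\in B\langle x\rangle$ that does not depend on $s$. So $\widetilde\eta_i=\sum_lc_{il}\partial_l$ specializes to a lift of $\eta_i$. Let $\mathcal R\subset\cD_{A/B}$ be the subring generated by $A$ and the $\eta_i$. For $m\ge2$ we have
\[
\theta_ig^m=g^{m-2}\bigl(\eta_i+mg\,\theta_i(g)\bigr)\in g^{m-2}\mathcal R.
\]
Write $M=\cD_{A/B}^r/\sum_jP_j\cD_{A/B}$. The formula shows that $P_jg^m\in\mathcal R^r$ for a large $m$. Express $P_jg^m$ through elements of $A$ and the $\eta_i$, and replace these by lifts to $B\langle x\rangle$ and by the $\widetilde\eta_i$. This gives elements $\widetilde P_j\in B\langle x\rangle[\partial]^r$.

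Since $g$ is a unit on $V$, the $P_jg^m$ generate the same submodule there as the $P_j$. Consequently
\[
i_+(M_s|_V)=\cD_{n,L}^r\Big/\Bigl(\sum_lh_l(s)\cD_{n,L}^r+\sum_j\widetilde P_j(s)\cD_{n,L}\Bigr).
\]
Let $\DL^r/N_s$ be the extension of this module to $\DL$. By (D1), (D2), (D4) and Lemmas \ref{Push} and \ref{Flat}, it has grade at least $n$, and its Tor groups with $L\langle x\rangle$ are the de Rham cohomology groups of $M_s$ on $V$. Proposition \ref{Disc} over $L$ gives
\[
b(V,M_s)\le2^{n(n+1)/2}\,e\bigl(W_n(\ell)^r/\ov{N_s}\bigr).
\]
By Proposition \ref{Hilbert}, the right-hand side takes only finitely many values.
\end{proof}

\section{Enlarging the polydisc}\label{Radius}

For $t\in|K^\times|^{\mathbb Q}$ let $T_n(t)$ be the algebra of the closed polydisc of radius $t$. Theorem \ref{Dagger} will follow from the next statement.

\begin{prop}\label{Enlarge}
Let $t_0>1$ and $\cD=\cD_{T_n(t_0)}$. Let $M$ be a finitely generated $\cD$-module that is holonomic on $\BB^n$. For all $t>1$ close enough to $1$ and all $i$, the map
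\[
\Tor_i^{\cD}(M,T_n(t))\to\Tor_i^{\cD}(M,T_n)
\]
is bijective.
\end{prop}

Fix a resolution $P_\bullet$ of $M$ by finite free modules. Put $C(t)=P_\bullet\otimes_{\cD}T_n(t)$ and $C=C(1)$. We filter the reductions of the terms of $C$ by the degree of polynomials.

\subsection{A parametrix}

\begin{lem}\label{Parametrix}
There are controlled maps $h:C_i\to C_{i+1}$ such that $p=1-dh-hd$ has finite rank on each $C_i$.
\end{lem}

\begin{proof}
The maps $\cD\to\cD_n\to\Dd$ are flat. So $M\otimes_{\cD}\Dd$ has grade at least $n$ and is resolved by $P_\bullet\otimes_{\cD}\Dd$. Let $P'_\bullet$ be a resolution of the same module as in Lemma \ref{Resolution}, and put $C'=P'_\bullet\otimes T_n$. By Proposition \ref{Disc} and Lemmas \ref{Bernstein} and \ref{Strict}, the reduction of $C'$ is almost strict and has finite dimensional homology.

Apply Lemma \ref{Perturb} to $C'$. The map $h'=\sigma\Psi^{-1}$ is controlled. It vanishes on $H_K\oplus E_K$ and sends $dy$ to $y$ for $y\in E_K$. Hence $p'=1-dh'-h'd$ vanishes on $dE_K\oplus E_K$, and so it has finite rank.

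The two resolutions are homotopy equivalent. This gives chain maps $\alpha:C\to C'$ and $\beta:C'\to C$, and a homotopy $\kappa$ with $1-\beta\alpha=d\kappa+\kappa d$. All three are matrices over $\Dd$, so they are controlled. Take $h=\kappa+\beta h'\alpha$. Then $p=\beta p'\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{Enlarge}}

\begin{proof}
Both sides are de Rham cohomology groups of polydiscs, so they vanish for $i>n$. It suffices to show that $C/C(t)$ is exact in degrees at most $n+1$.

In these degrees, approximate $h$ in norm by a map $h_0$ of finite degree. Approximate $p$ by a bounded map $p_0$ with values in polynomials of bounded degree; this is possible because $p$ has finite rank. For close enough approximations, the operator
\[
\gamma=dh_0+h_0d+p_0-1
\]
has norm less than $1$ on $C_i$ for $i\le n+1$.

If an operator $\varphi$ has matrix $(\varphi_{\alpha\beta})$ in the monomial bases, then its norm at radius $t$ is
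\[
\|\varphi\|_t=\sup_{\alpha,\beta}|\varphi_{\alpha\beta}|\,t^{|\alpha|-|\beta|}.
\]
So $h_0$ and $p_0$, which have finite degree, are bounded at every radius $t\ge1$. The differential $d$ is bounded for $1\le t\le t_0$. Hence $\|\gamma\|_{t_0}<\infty$. The same formula gives $\|\gamma\|_t\le\|\gamma\|_1^{1-\tau}\|\gamma\|_{t_0}^\tau$ for $t=t_0^\tau$ and $0<\tau<1$. Therefore $\|\gamma\|_t<1$ for $t$ close to $1$.

For such $t$, the operator $1+\gamma$ is invertible on both $C_i$ and $C_i(t)$, and hence on the quotient. There it equals $dh_0+h_0d$, because $p_0$ takes values in $C(t)$. So in degrees at most $n+1$ this null-homotopic map is bijective on the cycles of $C/C(t)$, and every such cycle is a boundary.
\end{proof}

\section{Differential operators of infinite order}\label{Infinite}

Let $A$ be a chart with a residue norm. For $\rho\in|K^\times|^d$ with $\rho_i\ge\|\theta_i\|$, the norm $|\sum a_\alpha\theta^\alpha|=\max|a_\alpha|\rho^\alpha$ on $\cD_A$ is submultiplicative and invariant under transposition. Denote the completion by $\cD_A(\rho)$. Thus $\cD_{T_n}(1,\dots,1)=\Dd$. ``Large $\rho$'' means that all the $\rho_i$ are large.

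A \emph{coadmissible} module over $\varprojlim_\rho\cD_A(\rho)$ is a limit $M=\varprojlim M_\rho$ of finitely generated $\cD_A(\rho)$-modules, given for large $\rho$, with $M_{\rho'}\otimes_{\cD_A(\rho')}\cD_A(\rho)=M_\rho$ for $\rho'\ge\rho$. It is \emph{weakly holonomic} if $M_\rho$ has grade at least $d$ for large $\rho$. Its sheaf $\sM$ is given on rational subdomains by
\[
\sM(\Spa A')=\varprojlim_\rho M_\rho\otimes_{\cD_A(\rho)}\cD_{A'}(\rho).
\]
A weakly holonomic $\Dcap_X$-module is one that is locally of this form. For discretely valued $K$ these are the notions of \cite{AW,ABW}, by \cite[Lemma 8.4]{ST}. Since those papers assume discreteness, we prove the foundational facts that we need.

\begin{prop}\label{CapChart}
If $M$ is weakly holonomic, then $b(\Spa A,\sM)<\infty$.
\end{prop}

Over a noetherian Banach algebra $R$, finitely generated modules have a canonical Banach topology, and maps between them are strict with closed image \cite[Proposition 2.1]{ST}. For such a module $E$ we therefore have $E\otimes_RR\langle Y\rangle=E\langle Y\rangle$, and $R\langle Y\rangle$ is flat over $R$.

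\subsection{Completed transfer modules}

The ring $\cD_{T_n}(\rho)$ is noetherian whenever all $\rho_i\ge1$. To see this, choose $\lambda_i\in K$ with $|\lambda_i|=\rho_i^{-1}$, taking $\lambda_i=1$ if $\rho_i=1$. The monomials in the $x_i$ and $\lambda_i\partial_i$ form an orthonormal basis, and the structure constants are integer polynomials in the $\lambda_i$. So multiplication by an element of norm at most $1$ is nearly constant. The reduction is a polynomial ring over a Weyl algebra, and the proof of Lemma \ref{Resolution} applies.

Write $A=T_n/I$ as in Section \ref{Direct}, and put
\[
\cE=\cD_{T_n}(\rho_1,\dots,\rho_d,1,\dots,1),\qquad\cT_\rho=\cE/I\cE=A\otimes_{T_n}\cE.
\]
The next lemma shows that closed embeddings preserve weak holonomicity. For discrete valuations this is proved in \cite{ABW}.

\begin{lem}\label{Transfer}
The following hold for large $\rho$.
\begin{enumerate}
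\item $\cT_\rho$ is a $(\cD_A(\rho),\cE)$-bimodule, isomorphic to $\cD_A(\rho)\langle\partial_{d+1},\dots,\partial_n\rangle$ as a left module.
\item The ring $\cD_A(\rho)$ is noetherian.
\item $\Ext^j_{\cE}(\cT_\rho,\cE)$ vanishes for $j\ne n-d$, and $\cT'_\rho=\Ext^{n-d}_{\cE}(\cT_\rho,\cE)$ is a flat right $\cD_A(\rho)$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $\cT_\rho$ consists of the convergent series $\sum a_\alpha\partial^\alpha$ with $a_\alpha\in A$. By \eqref{Theta}, the norm of $\widetilde\theta_i-\partial_i$ in $\cE$ does not depend on $\rho$. So for large $\rho$ there is $\eps<1$ with $|\widetilde\theta^\alpha-\partial^\alpha|\le\eps\rho^\alpha$ for all $\alpha\in\NN^d$. Hence the action of $\cD_A$ extends by continuity. The map in (1) sends $a\theta^\alpha\partial^\beta$ to $a\widetilde\theta^\alpha\partial^\beta$. It is within $\eps$ of the isometric isomorphism $a\theta^\alpha\partial^\beta\mapsto a\partial^\alpha\partial^\beta$, so it is bijective.

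(2) By (1), a right ideal $J$ is the set of constant terms of the $\cE$-submodule $J\cT_\rho$. Since $\cT_\rho$ is a noetherian $\cE$-module, $\cD_A(\rho)$ is right noetherian. Transposition gives the other side.

(3) The conormal module $I/I^2$ has rank $n-d$, and its determinant is trivial because $\Omega_A$ is free. So $\Ext^j_{T_n}(A,T_n)$ is isomorphic to $A$ for $j=n-d$ and vanishes otherwise. Both $\cD_n$ and $\cE$ are flat over $T_n$. This gives the vanishing, together with compatible isomorphisms
\[
\Ext^{n-d}_{\cD_n}(\cT,\cD_n)\cong\cD_n/\cD_nI,\qquad\cT'_\rho\cong\cE/\cE I,
\]
under which $A$ acts by right multiplication.

On $\cD_n/\cD_nI=\bigoplus_\alpha\partial^\alpha A$, the action of $\theta_i$ and right multiplication by $\widetilde\theta_i$ have the same commutators with $A$. Their difference is left $\cD_n$-linear and commutes with the right action of $A$. Its value $c_i$ at $1$ therefore commutes with every $x_l$, which forces $c_i\in A$. So $\theta_i$ acts by right multiplication by $\widetilde\theta_i+c_i$, with $c_i$ independent of $\rho$.

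The action of $\cD_A(\rho)$ on $\cT'_\rho$ is continuous. Indeed, by the open mapping theorem an endomorphism $\psi$ of $\cT_\rho$ lifts to a fixed resolution by finite free modules, with norm $O(\|\psi\|)$ in each degree. The mirror image of the proof of (1) now identifies $\cT'_\rho$ with $\cD_A(\rho)\langle\partial_{d+1},\dots,\partial_n\rangle$ as a right module. By (2) it is flat.
\end{proof}

\subsection{Flatness}

We follow the method of Ardakov and Wadsley \cite[\S4]{AW}.

\begin{lem}\label{CapFlat}
The following maps are flat on both sides.
\begin{enumerate}
\item $\cD_A(\rho')\to\cD_A(\rho)$ for $\rho'\ge\rho$, if $\rho$ is large, or if $A=T_n$ and all $\rho_i\ge1$.
\item $\cD_A(\rho)\to\cD_{A'}(\rho)$ for a rational subdomain $\Spa A'$, if $\rho$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be a noetherian Banach algebra and let $a\in R$ satisfy $\|\operatorname{ad}a\|\le1$. Let $w$ be $Y-a$ or $1-aY$. We claim that $R\langle Y\rangle/R\langle Y\rangle w$ is a flat left $R$-module. It suffices to show that right multiplication by $w$ is injective on $E\langle Y\rangle$ for every finitely generated $E$. For $w=1-aY$, look at the lowest coefficient.

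Suppose that $(\sum m_jY^j)(Y-a)=0$. Then $m_0a=0$ and $m_{j+1}a=m_j$. The submodule generated by the $m_j$ is generated by some $m_0,\dots,m_q$, and these are killed by $a^{q+1}$. By the open mapping theorem, $m_j=\sum_{i\le q}m_ic_{ij}$ with $c_{ij}\to0$ as $j\to\infty$. The identity
\[
ca^N=\sum_l\binom Nl a^l(-\operatorname{ad}a)^{N-l}(c)
\]
gives $|m_ica^N|\le C|c|$ for $i\le q$, with $C$ independent of $c$ and $N$. Letting $j\to\infty$ in $m_l=m_ja^{j-l}$ gives $m_l=0$. This proves the claim.

For (1), lower one $\rho'_i$ at a time. Apply the claim with $R=\cD_A(\rho')$ and $w=Y-\lambda\theta_i$, where $|\lambda|=\rho_i^{-1}$. Writing coefficients on the left identifies the quotient with $\cD_A(\rho)$.

For (2), a rational subdomain is reached by finitely many steps $A'=A\langle Y\rangle/(w)$, where $w=Y-a$ or $w=1-aY$ with $a\in A$. Leibniz's rule gives $\|\operatorname{ad}a\|\le|a|\max_i\|\theta_i\|/\rho_i$ on $R=\cD_A(\rho)$, and this is at most $1$ for large $\rho$. Writing coefficients on the right identifies the quotient with $\cD_{A'}(\rho)$. In both cases the other side follows by transposition.
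\end{proof}

\subsection{Proof of Proposition \ref{CapChart}}

\begin{proof}
Consider a finite cover of a rational subdomain by rational subdomains. For large $\rho$, the augmented alternating \v Cech complex of the rings $\cD_{A'}(\rho)$ is exact by Tate's acyclicity theorem. Its terms are flat by Lemma \ref{CapFlat}(2), so it stays exact after tensoring with $M_\rho$. Let $\rho$ run through a cofinal sequence. Towers of Banach spaces whose transition maps have dense image have no $\varprojlim^1$, so the limit complex is exact. Hence $\sM$ is a sheaf without higher cohomology on rational subdomains, and $H^*_{\dR}(\Spa A,\sM)$ is computed by the Koszul complex of the $\theta_i$ on $M$.

The Koszul complex on $M_\rho$ computes $\Tor_*^{\cD_A(\rho)}(M_\rho,A)$. By Lemma \ref{CapFlat}(1) and (D4), the transition maps between these groups are isomorphisms. Since $\varprojlim^1M_\rho=0$, it suffices to show that they are finite dimensional for one large $\rho$.

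Put $M'=M_\rho\otimes_{\cD_A(\rho)}\cT_\rho$. By Lemma \ref{Transfer}, $\cT_\rho$ is flat over $\cD_A(\rho)$. Also $\cT_\rho\otimes^{\mathbf L}_{\cE}T_n=A$, because $\cE$ is flat over $T_n$. Therefore
\[
\Tor_i^{\cD_A(\rho)}(M_\rho,A)=\Tor_i^{\cE}(M',T_n).
\]
Adjunction and Lemma \ref{Transfer}(3) give
\[
\Ext_{\cE}^{j+n-d}(M',\cE)=\Ext^j_{\cD_A(\rho)}(M_\rho,\cT'_\rho)
=\cT'_\rho\otimes_{\cD_A(\rho)}\Ext^j_{\cD_A(\rho)}(M_\rho,\cD_A(\rho)).
\]
So $M'$ has grade at least $n$. The map $\cE\to\Dd$ is flat by Lemma \ref{CapFlat}(1). We conclude by (D4) and Proposition \ref{Disc}, applied to $M'\otimes_{\cE}\Dd$.
\end{proof}

\section{Proofs of the main theorems}\label{Proofs}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Uniform}]
It is enough to prove Theorem \ref{Uniform}. Call an open affinoid of $X$ \emph{small} if it maps into an open affinoid of $S$, has relative coordinates, and $\sM$ has a finite presentation on it. Small affinoids form a basis of the topology.

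Suppose first that $U$ is a basic subset of a small affinoid, defined by conditions $|f_j|\le|g_j|\ne0$ or $|f_j|<|g_j|$. Put $t_{j,N}=1$ in the first case and $t_{j,N}=|\varpi|^{1/N}$ in the second. Then $U_s$ is the increasing union of the sets
\[
V_N=\{|f_j|\le t_{j,N}|g_j|\text{ and }1\le|\varpi|^{-N}|g_j|\text{ for all }j\}.
\]
By Proposition \ref{Rational}, $b(V_N,\sM_s)\le C$ with $C$ independent of $N$, $L$ and $s$. Towers of finite dimensional spaces have no $\varprojlim^1$, so
\[
H^*_{\dR}(U_s,\sM_s)=\varprojlim_NH^*_{\dR}(V_N,\sM_s).
\]
Every finite dimensional subspace of the limit injects into some term. Hence $b(U_s,\sM_s)\le C$.

In general, write $U=U_1\cup\dots\cup U_m$ with $U_j$ basic in an open affinoid $X_j$. By (D3) it suffices to treat each intersection $U_J=\bigcap_{j\in J}U_j$. Fix $j_0\in J$. The set $\bigcap_{j\in J}X_j$ is quasi-compact, so it is a finite union of small rational subdomains of $X_{j_0}$. Any intersection of these subdomains is again small, and it meets $U_J$ in a basic subset. A second application of (D3) finishes the proof, since none of the covers depends on $s$.
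\end{proof}

\begin{proof}[Proof of Theorem \ref{Dagger}]
The spaces $X^\dagger$ and $X$ have the same underlying Grothendieck topology, and dagger affinoids form a basis of it \cite{GK1}, \cite[\S0]{GK2}. We show that the map between the two de Rham complexes of sheaves is a quasi-isomorphism. It is enough to check this on sections over each dagger affinoid $\operatorname{Sp}A^\dagger$ that has coordinates $x_1,\dots,x_d$ and on which $\sM^\dagger$ has a finite presentation.

After rescaling the coordinates, write $A^\dagger=\varinjlim_{t\to1^+}A_t$, where $A_t=T_n(t)/IT_n(t)$ for an ideal $I\subset T_n(t_0)$, and the first $d$ variables map to the coordinates. The locus in $\Spa A_{t_0}$ where $(x_1,\dots,x_d)$ is not \'etale is Zariski closed and disjoint from $\Spa A_1$. By the maximum principle it is empty once $t_0$ is close enough to $1$. Decreasing $t_0$ further, we may assume that $\sM^\dagger$ comes from a finitely generated $\cD_{A_{t_0}}$-module $M$.

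The completion $A_1$ is flat over $A^\dagger$, so $M$ is holonomic on $\Spa A_1$ by (D4). The formation of $i_+M$ commutes with restriction to $\BB^n$, so $i_+M$ is holonomic there by Lemma \ref{Push}(1). By Proposition \ref{Enlarge} and Lemma \ref{Push}(2), the restriction maps
\[
H^i_{\dR}(\Spa A_t,M)\to H^i_{\dR}(\Spa A_1,M)
\]
are bijective for $t$ close to $1$. The de Rham complex over $A^\dagger$ is the filtered colimit of the complexes over the $A_t$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cap}]
Cover $X$ by finitely many charts on which $\sM$ is the sheaf of a weakly holonomic module. By Lemma \ref{CapFlat}(2) and (D4), the same holds on every rational subdomain of these charts, so Proposition \ref{CapChart} applies there. An intersection of the charts is a finite union of rational subdomains of one of them, and rational subdomains are stable under intersection. Now apply (D3) twice.
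\end{proof}

We end with two examples concerning the hypotheses.

\begin{ex}
Theorem \ref{Main} fails for arbitrary open subsets. A union of infinitely many residue discs of $\BB^1$ has infinite dimensional $H^0_{\dR}$ with constant coefficients. It also fails if $\sM$ is given only on $U$. On the open unit disc, take the direct sum of the delta modules at closed points $a_j$ with $|a_j|\to1$. This module is holonomic, and its $H^1_{\dR}$ is infinite dimensional.
\end{ex}

\begin{ex}
The bound of Proposition \ref{Rational} does not extend to weakly holonomic modules. On $\BB^1$, let $E_j$ be the rank one connection with horizontal section $\exp(\varpi^{-j}x)$. Then $M=\prod_{j\ge1}E_j$ is weakly holonomic, and $M_\rho$ is the sum of the $E_j$ with $|\varpi|^{-j}\le\rho$. On the closed disc of radius $t$, the dimension of $H^0_{\dR}$ is the number of $j$ with $t<|\varpi|^j$. This is unbounded as $t\to0$.
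\end{ex}

\end{document}
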